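# Anomalously Localized States at the Centre of the Band: the $g^{1/3}\ln^{5/3}t$ Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing theories assign to an anomalously localized state (ALS) of intensity $t$ in two dimensions a log-probability of order $g\ln^2t$, up to a logarithm of the sample size, where $1/g$ is the variance of the disorder. We prove that at the band centre of the Gaussian Anderson model on the square lattice the cost is at most $Cg^{1/3}\ln^{5/3}t$. The fluctuation responsible is a shallow ridge crossed by a shallow trench. For the buildup of a solution from the perimeter of a region to its centre, we prove that both exponents are optimal over an explicit range of sizes. For the largest eigenfunction intensities we determine the log-probability up to logarithmic factors, in arbitrarily diffusive samples of polynomial size. Away from the band centre the same intensities are proved to be much rarer.

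## Introduction

In a weakly disordered 2d sample of side $L$, the rescaled intensity $t=L^2\Psi(0)^2$ of an eigenstate is usually of order one. States with $t\gg1$ are called anomalously localized. The $\sigma$-model [1–4] and the direct optimal fluctuation method [5] predict that the distribution $f_2(E,t)$ has a log-normal tail, $|\ln f_2|\sim g\ln^2t/\ln(L/r_0)$. Here $g$ is of the order of the conductance and $r_0$ is a short-distance cutoff. Ring-shaped traps [6] also have a cost proportional to $g$ for short-range disorder.

Apalkov, Raikh and Shapiro [7] argued that the lattice has ALS of its own near the band centre, created by separable period-doubling fluctuations. They obtained $|\ln f_2|\approx C_E\ln^2t$ with $C_E\sim g$. All these results come from asymptotic physical arguments. The recent rigorous progress on weak disorder [8–10] concerns typical states. We show that the lattice ALS at the band centre are far more likely than any of these estimates suggests.

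We consider

$$\hat H=A+V,\tag{1}$$

where $A$ is nearest-neighbour hopping with unit amplitude on the $L\times L$ torus. The energies $V_p$ are independent centred Gaussians of variance $1/g$. Throughout, $g$ is sufficiently large, $c$ and $C$ are positive absolute constants that may change from line to line, and $\|\cdot\|$ is the $\ell^2$ or operator norm.

Let $\mathcal N(E,t)$ be the mean number of eigenstates with $|E_\alpha-E|\le1/g$ and $L^2\Psi_\alpha(0)^2\ge t$. In terms of $f_2$ and the density of states $\nu$,

$$\mathcal N(E,t)=L^2\int_{E-1/g}^{E+1/g}\nu(E')\,dE'\int_t^\infty f_2(E',t')\,dt'.\tag{2}$$

**Theorem 1.** *If $|E|\le g^{-2/3}$, $g\le t\le L^2/g^2$ and $\ln t\le cg$, then*

$$\mathcal N(E,t)\ge\exp\left(-Cg^{1/3}\ln^{5/3}t\right).$$

There are $L^2$ levels in all. Hence, for $\ln L\le g^{1/3}$, the same bound holds for the normalized tail of $f_2$ in this energy window.

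Following [7], we also study the buildup inside a tilted square. Let $D_n=\{|x|+|y|\le n\}\subset\mathbb Z^2$. Its *perimeter* consists of the sites with $|x|+|y|\in\{n,n+1\}$. A *solution* is a real function $\psi$ on $D_{n+1}$ with $\hat H\psi=E\psi$ on $D_n$. Let $\mathcal P_n(E,\tau)$ be the probability that some $D_m$ with $1\le m\le n$ carries a solution with $\psi(0)\neq0$ and $\psi(0)^2\ge\tau\sum_{\rm perimeter}\psi^2$.

**Theorem 2.** *Let $T=\ln\tau$. If $|E|\le1/g$, $C\ln g\le T\le cg$ and $2T\le n\le cT\sqrt{g/\ln g}$, then*

$$-\ln\mathcal P_n(E,\tau)\asymp\frac{gT^3}{n^2}+g^{1/3}T^{5/3},$$

*where $\asymp$ means upper and lower bounds with absolute constants.*

**Theorem 3.** *Let $L\ge g$ and $g^{-2/3}\le\theta\le c/\ln^3L$.*

*(a) If $|E|\le g^{-2/3}$, then*

$$\frac{c\,g\theta}{\ln^4g}\le-\ln\mathcal N(E,\theta L^2)\le C\,g\theta\ln^4L.$$

*(b) If $0<|E|<4$ is fixed and $g\ge g_0(E)$, then $-\ln\mathcal N(E,\theta L^2)\ge c_E\,g\sqrt\theta/\ln^2g$.*

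The mechanism is as follows. At $E=0$ the Schrödinger equation is a discrete wave equation in $1+1$ dimensions. A cross-shaped potential of length $n$ makes the wave decay by a factor $e^{-T}$ and costs $gT^3/n^2$. The remaining disorder scatters the wave into about $n$ light rays, and silencing each ray costs about $T$. The sum $gT^3/n^2+nT$ is smallest at

$$n\sim R=g^{1/3}T^{2/3}.\tag{3}$$

Several ingredients have precedents:

- Separable bound states in the continuum go back to [11], and lattice versions appear in [7,12].
- Embedded eigenvalues produced by potentials of small $L^p$ norm were constructed in [13].
- Ganguly and Liu [14] proved that slowly decaying deterministic potentials behave differently at $E=0$. They used the staggered ansatz and forward iteration that we use below.
- Martingales along lattice diagonals were used by Ding and Smart [15] for unique continuation.
- The resolvent estimate in the last proof follows the approach of Black, Drogin and Hernández [8].

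The new elements are the treatment of the residual scattering by feedback (Lemma 1) and the matching bound over all potentials (Theorem 2).

## 1d case

For $0<\kappa\le1/2$ put $\phi(x)=1/\cosh\kappa x$. The addition formula for $\cosh$ gives

$$\phi(x+1)+\phi(x-1)+W(x)\phi(x)=2\cosh\kappa\;\phi(x),\qquad W(x)=\frac{2\cosh\kappa\,\sinh^2\kappa}{\cosh^2\kappa x+\sinh^2\kappa}.\tag{4}$$

Thus the ridge $W$ binds $\phi$ just above the 1d band. The trench $-W$ binds $(-1)^x\phi$ at the opposite energy. We will use

$$0\le W\le C\kappa^2,\qquad\sum_xW(x)^2\le C\kappa^3,\qquad e^{-\kappa}\le\frac{\phi(x\pm1)}{\phi(x)}\le e^\kappa.\tag{5}$$

## 2d case: the cross and its likelihood

Write $\psi=(-1)^y\varphi$ and use the coordinates $u=x+y$, $v=x-y$. Then $D_n=\{|u|,|v|\le n\}$, and the Schrödinger equation becomes

$$\Box\varphi=(E-V)\varphi,\qquad\Box\varphi=\varphi_\rightarrow+\varphi_\leftarrow-\varphi_\uparrow-\varphi_\downarrow.\tag{6}$$

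The arrows denote the four neighbours of a site in the $(x,y)$ plane. Their $(u,v)$ coordinates are, in this order, $(u+1,v+1)$, $(u-1,v-1)$, $(u+1,v-1)$ and $(u-1,v+1)$.

We regard $x$ as time. Equation (6) determines $\varphi_\rightarrow$ from earlier values. A solution is therefore fixed by its *incoming data* $a$, which are its values at the perimeter sites with $\min(u,v)\le-n$.

Let $\Phi=\phi(x)\phi(y)$. By (4),

$$U:=\Box\Phi/\Phi=W(y)-W(x).$$

Hence the cross $V=W(x)-W(y)$ has the exact zero-energy bound state $(-1)^y\Phi$. By (5), $\sum_{D_n}U^2\le C\kappa^3n$.

We will twice use Azuma's inequality in the following form. Let $\xi_j$ be independent Gaussians of variance $1/g$. Let $b_j$ depend only on earlier $\xi$'s, with $\sum b_j^2\le b^2$. Then $\mathbb P(|\sum b_j\xi_j|>s)\le2e^{-gs^2/2b^2}$.

**Lemma 1.** *Let $0<\kappa\le1/2$, $\kappa n\ge1$ and $g\kappa^2\ge C\ln n$. Let $\mathcal A$ be the event that the solution of (6) with incoming data $\Phi$ satisfies $\frac12\Phi\le\varphi\le\frac32\Phi$ on $D_{n+1}$. Then*

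$$-\ln\mathbb P(\mathcal A)\le C\left(g\kappa^3n+\kappa n^2+gE^2n^2\right).\tag{7}$$

*Proof.* We construct a trial ensemble in which a feedback term damps the scattered wave.

Let $\xi_p$, $p\in D_n$, be independent Gaussians of variance $1/g$. Put $\omega=1-\kappa$, $\alpha_\pm=\phi(x\pm1)/\phi(x)$ and $\beta_\pm=\phi(y\pm1)/\phi(y)$. Define $\chi$ by zero incoming data and the recursion

$$\chi_\rightarrow=\omega(\chi_\uparrow+\chi_\downarrow)-\omega^2\chi_\leftarrow-\sigma_p\xi_p,\qquad\sigma_p=w_p/\alpha_+,\tag{8}$$

where $w_p$ is $1+\chi(p)$ truncated to $[\frac12,\frac32]$. Then $|\sigma_p|\le3$, and $\sigma_p$ depends only on $\xi$ in earlier columns. The recursion factorizes in $u$ and $v$, which gives

$$\chi(u,v)=-\sum_{i,j\ge0}\omega^{i+j}\,(\sigma\xi)(u-1-2i,\;v-1-2j),\tag{9}$$

with $\xi=0$ outside $D_n$.

The squared coefficients in (9) sum to at most $9/\kappa^2$. Azuma's inequality and a union bound show that $\max|\chi|\le1/2$ with probability at least $1/2$. Also $\mathbb E\chi^2\le9/(g\kappa^2)$.

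By (9), each of $\chi_\uparrow-\omega\chi_\leftarrow$ and $\chi_\downarrow-\omega\chi_\leftarrow$ is a single geometric sum, with second moment at most $9/(g\kappa)$. Therefore

$$\mathbb E(\chi_\uparrow-\chi_\leftarrow)^2+\mathbb E(\chi_\downarrow-\chi_\leftarrow)^2\le\frac C{g\kappa}.\tag{10}$$

Substituting (8) and using $U=\alpha_++\alpha_--\beta_+-\beta_-$, we find

$$\Box[\Phi(1+\chi)]/\Phi=U+Y-w\xi,$$

$$Y=(\omega\alpha_+-\beta_+)(\chi_\uparrow-\chi_\leftarrow)+(\omega\alpha_+-\beta_-)(\chi_\downarrow-\chi_\leftarrow)+(U-\kappa^2\alpha_+)\chi_\leftarrow.$$

The first two coefficients in $Y$ are $O(\kappa)$ and the third is $O(\kappa^2)$. So $\mathbb EY^2\le C\kappa/g$.

Now define the trial potential

$$V=\xi+h,\qquad h=E-(U+Y)/w,$$

and call its law $\mathbb Q$. When $\max|\chi|\le1/2$, the truncation is inactive and $\Phi(1+\chi)$ solves (6). Hence $\mathbb Q(\mathcal A)\ge1/2$.

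Each $h_p$ is a function of the earlier columns of $\xi$, or equivalently of $V$. By the chain rule, the relative entropy of $\mathbb Q$ with respect to $\mathbb P$ is

$$\mathcal S=\frac g2\,\mathbb E\|h\|^2\le C\left(gE^2n^2+g\kappa^3n+\kappa n^2\right).$$

The entropy inequality $-\mathbb Q(\mathcal A)\ln\mathbb P(\mathcal A)\le\mathcal S+\ln2$ gives (7). ∎

On $\mathcal A$ we have $\varphi(0)\ge1/2$, while $\varphi\le6e^{-\kappa n}$ on the perimeter.

*Proof of the lower bound on $\mathcal P_n$ in Theorem 2.* Apply Lemma 1 on $D_m$ with $m=\min(n,\lfloor R\rfloor)$ and $\kappa=T/m$. Its hypotheses hold because $m\ge2T$ and $g\kappa^2\ge R\ge m$. On $\mathcal A$ the buildup is at least $c\tau^2/m\ge\tau$. The cost is at most $C(gT^3/m^2+mT)$, which is of the stated order. ∎

## 2d case: no fluctuation does better

Write $q\prec p$ if $u_q<u_p$ and $v_q<v_p$. The retarded Green function $K_0(p,q)$ of $\Box$ equals $1$ when $u_p-u_q$ and $v_p-v_q$ are both positive and odd. It vanishes otherwise.

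For a potential $\xi$ on $D_n$, extended by zero, let $K=(1+K_0\xi)^{-1}K_0$, acting on $D_{n+1}$. Then $K(p,q)=0$ unless $q\prec p$. Put

$$\gamma=8\sqrt{\ln g/g}.$$

Call $\xi$ *regular* if $\max|\xi|\le1$ and $|K(p,q)|\le2e^{\gamma(x_p-x_q)}$ for all $p,q$.

**Lemma 2.** *Let $n\le g^{3/2}$ and $\rho>0$. Outside an event of probability at most $e^{-g\rho^2/2}$, the potential on $D_n$ can be written as $V=\xi+h$ with $\xi$ regular and $\|h\|\le\rho$.*

*Proof.* Gaussian isoperimetry [16] states that a set of probability at least $1/2$ has a $\rho$-neighbourhood of probability at least $1-e^{-g\rho^2/2}$. So it suffices to show that a Gaussian $\xi$ is regular with probability at least $1/2$.

The function $F(p,q)=e^{-\gamma(x_p-x_q)}K(p,q)$ obeys

$$F(p,q)=e^{-\gamma(x_p-x_q)}K_0(p,q)-\sum_{p'}K_0(p,p')\,e^{-\gamma(x_p-x_{p'})}\,F(p',q)\,\xi_{p'}.$$

Consider the same recursion with $F(p',q)$ on the right truncated to $[-2,2]$. The coefficient of $\xi_{p'}$ depends only on earlier columns. The squared coefficients sum to at most $4(1-e^{-2\gamma})^{-2}\le4/\gamma^2$. By Azuma's inequality, the sum exceeds $1$ in modulus with probability at most $2g^{-8}$.

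There are at most $Cg^6$ pairs $(p,q)$. With probability $1-o(1)$ the truncation is therefore never active, and $|F|\le2$. The condition $\max|\xi|\le1$ also holds with probability $1-o(1)$. ∎

The solution of $\Box\varphi_0=0$ with incoming data $a$ is

$$\varphi_0(u,v)=a(u,b)+a(b,v)-a(b,b),$$

where $b\in\{-n-1,-n\}$ has the parity of $u$. Let $V=\xi+h$ with $\xi$ regular, and put $\zeta=E-h$ on $D_n$. Any $\varphi$ with incoming data $a$ and $(\Box+V-E)\varphi=f$ on $D_n$ then satisfies

$$\varphi=Ja+Kf+B\varphi,\qquad Ja=(1-K\xi)\varphi_0,\qquad B=K\zeta.\tag{11}$$

With $Z=ge^{\gamma n}$, regularity gives $\|J\|,\|K\|\le Z^C$.

*Proof of the upper bound on $\mathcal P_n$ in Theorem 2.* A union bound over $m\le n$ costs a factor $n$, which is negligible. So fix one square $D=D_m$.

Choosing the constants in the theorem suitably makes $Z$ smaller than any prescribed power of $\tau$. We may therefore assume that every factor $Z^C$ below is at most $\tau^{1/50}$.

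Apply Lemma 2 with

$$\rho=\epsilon\,T^{3/2}/\min(n,R),$$

where $\epsilon$ is a small absolute constant fixed in Step 1. The exceptional probability $e^{-g\rho^2/2}$ is already of the claimed order. From now on $V=\xi+h$ as in Lemma 2. Since $|E||D|^{1/2}\le3n/g\le\rho$, we have $\|\zeta\|\le2\rho$.

By a *ray* we mean a line $u={\rm const}$ or $v={\rm const}$. For a solution $\varphi$, let

$$\Omega=\{p\in D:|\varphi(p)|>\tau^{1/4}\}.$$

Let $r$ be the larger of the numbers of $u$-rays and of $v$-rays that meet $\Omega$.

*Step 1: a buildup occupies many rays.* Suppose that $\|a\|\le Z^C$ and $|\varphi(0)|\ge\frac12\tau^{1/2}$. By (11), $\varphi-B1_\Omega\varphi$ is bounded pointwise by $Z^C\tau^{1/4}$. We iterate this relation. The exponential weights in the bound on $K$ telescope along each chain, so

$$|\varphi(0)|\le Z^C\tau^{1/4}\sum_{j\ge0}2^j\sum_{\substack{q_1\prec\dots\prec q_j\\ q_i\in\Omega}}\ \prod_i|\zeta(q_i)|.$$

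A chain is determined by its set of $u$-values and its set of $v$-values. There are thus at most $(r^j/j!)^2$ chains of length $j$. The sum of $\prod\zeta(q_i)^2$ over chains is at most $\|\zeta\|^{2j}/j!$. By Cauchy–Schwarz, the series is at most

$$\sum_j\frac{(2r\|\zeta\|)^j}{(j!)^{3/2}}\le\exp\left[\tfrac32\,(2r\|\zeta\|)^{2/3}\right].$$

Hence $r\|\zeta\|\ge cT^{3/2}$. For small enough $\epsilon$ this gives

$$r\ge4\min(n,R).\tag{12}$$

Each family has at most $2n+1$ rays, so (12) is impossible for $n\le R$. This proves the theorem in that range. In the remaining steps $n>R$.

*Step 2: random incoming data can find the buildup.* Suppose $V$ admits a solution $\varphi^*$ with $\varphi^*(0)=\tau^{1/2}$ and perimeter norm at most $1$. Its incoming data satisfy $\|a^*\|\le1$.

Let $N$ be the number of incoming sites. Let $\mathcal T=(1-B)^{-1}J$ be the map from data to solutions. Put $\Theta={\rm diag}(e^{-2\gamma x})$ and $\tilde B=\Theta B\Theta^{-1}$.

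For a given $q$, at most $2l-1$ sites $p\succ q$ have $x_p-x_q=l$. Regularity therefore bounds the Hilbert–Schmidt norm:

$$\|\tilde B\|_{HS}^2\le4\|\zeta\|^2\sum_{l\ge1}(2l-1)e^{-2\gamma l}\le\frac{2\|\zeta\|^2}{\gamma^2}\le\frac{RT}{\ln g}.\tag{13}$$

Let $s_1\le s_2\le\dots$ be the singular values of $1-\tilde B$. Since $\tilde B$ is strictly triangular, ${\rm Tr}\,\tilde B=0$ and $\det(1-\tilde B)=1$. Therefore

$$\sum_j\left(s_j^2-1-\ln s_j^2\right)=\|\tilde B\|_{HS}^2,\tag{14}$$

and every term is nonnegative.

The $j$-th largest singular value of $\mathcal T$ is at most $\Lambda/s_j$, where $\Lambda=\|\Theta^{-1}\|\,\|\Theta J\|\le Z^C$. For all $s>0$,

$$1+\frac1{Ns^2}\le\Big(1+\frac4N\Big)\,e^{s^2-1-\ln s^2},$$

as one checks separately for $s\ge1/2$ and $s<1/2$. For a standard Gaussian vector $a\in\mathbb R^N$, it follows from (14) that

$$\mathbb E_a\,e^{-\|\mathcal Ta\|^2/2N\Lambda^2}\ge\prod_{j\le N}\Big(1+\frac1{Ns_j^2}\Big)^{-1/2}\ge e^{-2-\|\tilde B\|_{HS}^2/2}.$$

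Under the Gaussian measure tilted by this weight, $\|\mathcal Ta\|^2$ has mean at most $N^2\Lambda^2$. By Markov's inequality, the set $\{\|\mathcal Ta\|\le2N\Lambda\}$ has untilted probability at least $\frac12e^{-2-\|\tilde B\|_{HS}^2/2}$.

This set is symmetric, so translating it by $a^*$ reduces its Gaussian measure by at most the factor $e^{-\|a^*\|^2/2}$. With (13), we obtain

$$\mathbb P_a\big(\|\mathcal Ta-\varphi^*\|\le2N\Lambda\big)\ge c\,e^{-RT/\ln g}.\tag{15}$$

For such $a$, Step 1 applies to the solution $\mathcal Ta$. This solution therefore has the following property.

> $(\ast)$ Its perimeter values are at most $Z^C$ in modulus, and $r\ge4R$.

*Step 3: each ray costs a power of $\tau$.* Now fix $a$ and let $V$ have its original law. The sum of (6) along a $u$-ray telescopes to four perimeter values. So $(\ast)$ forces

$$\Big|\sum_{p\in{\rm ray}}(V_p-E)\varphi(p)\Big|\le4Z^C\tag{16}$$

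on every $u$-ray.

The values of $\varphi$ on a ray depend only on $a$ and on the potential on rays with smaller $u$. Given those rays, the sum in (16) is Gaussian. If the ray meets $\Omega$, its variance is at least $\tau^{1/2}/g$. In that case (16) has conditional probability at most $CZ^C\sqrt g\,\tau^{-1/4}\le\tau^{-1/5}$.

Assign the factor $\tau^{1/5}1_{(16)}$ to each ray that meets $\Omega$, and the factor $1$ to every other ray. The running product is a supermartingale with mean at most $1$. The same argument applies to $v$-rays. Hence, for every $a$,

$$\mathbb P_V(\ast)\le2\,e^{-4RT/5}.\tag{17}$$

Integrate (17) over $a$ and compare with (15) by Fubini's theorem. The probability that $V$ decomposes as in Lemma 2 and admits a buildup is at most $Ce^{RT/\ln g-4RT/5}\le e^{-RT/2}$. Since $RT=g^{1/3}T^{5/3}$, the proof is complete. ∎

## 2d case: from buildup to eigenfunction intensity

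Place $D_n$ in the torus and suppose that the event $\mathcal A$ of Lemma 1 occurs. The function $\psi=(-1)^y\varphi\,1_{D_n}$ satisfies

$$\psi(0)\ge\tfrac12,\qquad\|\psi\|^2\le C/\kappa^2,\qquad\|(\hat H-E)\psi\|\le\delta/4,\qquad\delta:=C\sqrt n\,e^{-\kappa n}.$$

Let $\Pi$ be the spectral projection of $\hat H$ onto $[E-\delta,E+\delta]$. Then $\|(1-\Pi)\psi\|\le1/4$, so $(\Pi\psi)(0)\ge1/4$. Cauchy–Schwarz gives $\Pi(0,0)\ge c\kappa^2$. Some eigenstate in this window therefore has

$$\Psi_\alpha(0)^2\ge c\kappa^2/{\rm Tr}\,\Pi.\tag{18}$$

Spectral averaging [17] states that $\int\Pi(p,p)\,dV_p\le2\delta$ when all other energies are held fixed. The event $\mathcal A$ depends only on the potential in $D_n$. By Markov's inequality, conditionally on $\mathcal A$ and with probability at least $1/2$,

$$\sum_{p\notin D_n}\Pi(p,p)\le2\delta\sqrt g\,L^2.\tag{19}$$

*Proof of Theorem 1.* Put $T=\ln t$, $\kappa=(T/g)^{1/3}$ and $n=\lceil6T/\kappa\rceil\le g$. By Lemma 1, $\mathcal A$ and (19) hold together with probability at least $\exp(-Cg^{1/3}T^{5/3})$.

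On this event $\delta\le1/g$ and ${\rm Tr}\,\Pi\le C(n^2+L^2t^{-5})$. By (18),

$$L^2\Psi_\alpha(0)^2\ge c\min\left(L^2g^{-2}(g/T)^{2/3},\ g^{-2/3}t^5\right)\ge t,$$

provided $T/g$ is below a small constant. ∎

*Proof of the lower bound on $\mathcal N$ in Theorem 3(a).* Here we need a better bound on ${\rm Tr}\,\Pi$. Put $T=\ln L$, $\kappa^2=C_1\theta T^3$ and $n=\lceil20T/\kappa\rceil$, where $C_1$ is a large constant. Then $\kappa\le1/2$, $n\le Cg^{1/3}$ and $\delta\le L^{-19}$.

By Lemma 1, $\mathcal A$ and (19) hold with probability at least $e^{-S}$, where $S=Cg\kappa^2T$. Apply Lemma 2 on $D_{n+1}$ with $\rho^2=4S/g$. With probability at least $\frac12e^{-S}$, its decomposition holds as well. In that case $\|\zeta\|^2\le C\kappa^2T$.

Since $\gamma n=o(1)$, we have $|K|\le3$ and $\|J\|,\|K\|\le Cg$. Also

$$\|B\|_{HS}^2\le Cn^2\|\zeta\|^2\le CT^3,$$

with a constant independent of $C_1$.

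Let $\Psi$ be any normalized eigenstate in the range of $\Pi$. By (19), its norm outside $D_n$ is at most $L^{-8}$. This bounds its incoming data for $D_{n+1}$. Apply (11) to the restriction $\varphi$ of $(-1)^y\Psi$ to $D_{n+2}$, with $\|f\|\le\delta$. We get $\|\varphi-B\varphi\|\le1/4$, and hence $\|B\varphi\|\ge1/2$.

Summing over these orthonormal eigenstates gives ${\rm Tr}\,\Pi\le4\|B\|_{HS}^2\le CT^3$. Then (18) yields $\Psi_\alpha(0)^2\ge cC_1\theta\ge\theta$. Finally, $S\le Cg\theta\ln^4L$. ∎

*Proof of the upper bounds on $\mathcal N$ in Theorem 3.* Take $s=\infty$ in case (a) and $s=6$ in case (b), with conjugate exponent $s'$. Let $z=E+i\eta$ with $1/g\le\eta\le1$, and let $Q=|A-z|^{-1/2}$. We first show that

$$\|Q\|_{s'\to2}^2=\|Q\|_{2\to s}^2\le M,\tag{20}$$

where $M=C\ln^2g$ in case (a) and $M=C_E\ln g$ in case (b).

Put $\mu(\mathbf k)=|2\cos k_x+2\cos k_y-z|^{-1}$. Regard a function $f$ on the torus as supported in a fundamental domain of $\mathbb Z^2$. Then $\hat f=\hat f*\Gamma$, where $\Gamma$ is the transform of a smooth cutoff and $|\Gamma(\mathbf k)|\le CL^2(1+L|\mathbf k|)^{-4}$. Since $L\ge1/\eta$, we also have $\mu(\mathbf k)\le\mu(\mathbf k')(1+CL|\mathbf k-\mathbf k'|)$. Cauchy–Schwarz now gives

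$$\|Qf\|^2=L^{-2}\sum_{\mathbf k}\mu|\hat f|^2\le C\int\mu|\hat f|^2\,d\mathbf k.$$

In case (a), use $|\hat f|\le\|f\|_1$. The free density of states is at most $C\ln(8/|E'|)$, so $\int\mu\le C\ln^2g$.

In case (b), the Fermi lines at energies near $E$ are smooth and have nonvanishing curvature. The Tomas–Stein theorem [18] bounds the integral of $|\hat f|^2$ over each such line by $C_E\|f\|_{6/5}^2$. It applies to lattice functions after each site is replaced by a small bump. Integrating over these energies produces the factor $\ln g$. The other energies contribute at most $C_E\|f\|_2^2\le C_E\|f\|_{6/5}^2$. This proves (20).

Now choose $\eta=40M\ln L/g$. The hypotheses imply $\ln L\le g^{2/9}$, so $\eta\le1$ and $64M\eta\le\theta$.

For fixed Hermitian $d\times d$ matrices $X_p$ and independent standard Gaussians $\gamma_p$, the inequality of [19] reads

$$\mathbb P\Big(\Big\|\sum\gamma_pX_p\Big\|\ge b\Big)\le2d\,e^{-b^2/2\sigma^2},\qquad\sigma^2=\Big\|\sum X_p^2\Big\|.$$

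For the matrix $Q\xi Q$ with Gaussian $\xi$, we have $\sigma^2=\|Q\delta_0\|^2\|Q\|^2/g\le M/(g\eta)$, where $\delta_0$ is the unit vector at the origin. So $\|Q\xi Q\|\le1/2$ with probability at least $1/2$. By isoperimetry, outside an event of probability $e^{-g\rho^2/2}$ we can write $V=\xi+h$ with $\|Q\xi Q\|\le1/2$ and $\|h\|\le\rho$.

For such $\xi$,

$$(A+\xi-z)^{-1}=Q(\mathcal U+Q\xi Q)^{-1}Q,$$

where $\mathcal U=(A-z)/|A-z|$ is unitary. The middle factor has norm at most $2$.

An eigenstate with $|E_\alpha-E|\le1/g$ obeys $\Psi=(A+\xi-z)^{-1}(E_\alpha-z-h)\Psi$. Consequently,

$$\|\Psi\|_s\le4\sqrt{M\eta}+2M\|h\Psi\|_{s'}.$$

If $\Psi(0)^2\ge\theta$, the first term is at most $\frac12\|\Psi\|_s$, and so $\|\Psi\|_s\le4M\|h\Psi\|_{s'}$.

- In case (a), $\|h\Psi\|_1\le\|h\|$. Hence $\|h\|\ge\theta^{1/2}/4M$.
- In case (b), $\|h\Psi\|_{6/5}\le\|h\|\,\|\Psi\|_3\le\|h\|\,\|\Psi\|_6^{1/2}$. Hence $\|h\|\ge\theta^{1/4}/4M$.

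Take $\rho$ to be half the relevant threshold. At most $1/\theta\le g$ eigenstates can have $\Psi(0)^2\ge\theta$. Thus $\mathcal N\le g\,e^{-g\rho^2/2}$, which gives both bounds. ∎

## Discussion

We now compare these results with the earlier picture.

(i) *The cost is not proportional to $g$.* Let $L$ and $t$ be fixed powers of $g$ in the range of Theorem 1. The log-normal laws of [1–5,7] then give a cost $g^{1+o(1)}$. Theorem 1 gives at most $g^{1/3+o(1)}$. Those laws therefore do not describe the weak-disorder limit at the band centre.

(ii) *The optimal fluctuation is small and smooth.* The cross has length $g^{1/3}T^{2/3}$ and height $(T/g)^{2/3}$. The period-doubling fluctuation of [7] has size of order $g^{1/2}T$. Theorem 2 shows that no potential of any shape improves on the cross by more than a constant factor in the exponent, up to sizes $cT\sqrt{g/\ln g}$.

(iii) *These ALS belong to the band centre.* Take $t=L^2g^{-2/3}$, with $L\ge g$ any fixed power of $g$. By Theorem 3, the cost is $g^{1/3+o(1)}$ at $E=0$. It is at least $g^{2/3-o(1)}$ at every other fixed energy inside the band. This proves, in a quantitative form, the claim of [7] that the band centre has ALS of its own.

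The proofs assume Gaussian disorder and large $g$, and they do not determine the constants. For eigenfunction intensities below $L^2g^{-2/3}$ we have proved only the lower bound on $\mathcal N$. A matching upper bound there remains open.
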